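\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\PM}{\mathbf{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Rsm}{\mathcal{R}^{\mathrm{sm}}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\ev}{\mathrm{ev}}
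\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\typeA}{(\widetilde{\mathrm{A}})}
\newcommand{\typeC}{(\mathrm{C})}
\newcommand{\typeR}{(\mathrm{R})}

\title[Dual varieties in characteristic $2$]
{A generating function for dual varieties in characteristic $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Shimada's theorem on the singularities of the dual
of an even-dimensional smooth projective variety in characteristic $2$.
All of its local assertions are read off from one generating function.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $k$ is an algebraically closed field.

\medskip
Consider a smooth projective variety $X\subset\PP^m$ of dimension $n>0$ that
spans $\PP^m$. Write $\cL:=\cO_X(1)$, let $M\subset H^0(X,\cL)$ be the space of
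linear forms, and let $\PM$ be the projective space of hyperplanes. The pairs
$(p,H)$ for which $H\cap X$ is singular at $p$ form a smooth variety
$\cC\subset X\times\PM$ of dimension $m-1$. The \emph{dual variety} of $X$ is
the image of the projection
$$
\pi_2:\cC\to\PM.
$$
The critical subscheme $\cE$ of $\pi_2$ is supported on the pairs at which the
Hessian of $H\cap X$ degenerates \cite[Proposition~3.3]{Katz}.

\medskip
Wallace~\cite{Wallace} found that biduality can fail in positive
characteristic; the theory that followed is surveyed in~\cite{Kleiman}. In
characteristic $2$ the Hessian is alternating, and so $\cE=\cC$ whenever $n$ is
odd \cite[Section~1.2]{Katz}. Shimada showed that a small characteristic affects
the singularities of the dual variety even when biduality holds. In
characteristic $3$, points of type $E_6$ replace the cusps of a general plane
section~\cite{Shimada3}. In characteristic $2$ with $n$ even, he described
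$\pi_2$ along $\cE$~\cite{Shimada}. The purpose of this paper is to give a
simpler proof of this last result. As in~\cite{Shimada}, we state it here for
dual varieties and prove it for discriminant varieties of linear systems.

\medskip
Suppose from now on that $k$ has characteristic $2$ and that $n$ is even.
Let $\cR\subset\cC$ be the zero scheme of the Pfaffian of the Hessian, and
$\varpi_2:\cR\to\PM$ the restriction of $\pi_2$. For $p\in X$ and $d\ge1$, let
$$
\ev_p^{[d]}:M\to\cL_p/\mm_p^{d+1}\cL_p
$$
be the map that takes a section to its $d$-jet.

\begin{definition}\label{def:Gamma}
For $m\ge4$, put $R:=k[[\tau_1,\dots,\tau_{m-4}]]$. The scheme $\Gamma_{m-1}$ is
the subscheme of $\Spec R[[u_1,u_2,v_1,v_2,w,y]]$ given by\footnote{In the arXiv
version of~\cite{Shimada}, the exponents of $v_1^2$ and $v_2^2$ are missing from
these equations. Lemma~\ref{lem:Gamma} shows that our equations define the
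scheme constructed in \cite[\S4]{Shimada}.}
\begin{equation}\label{eq:Gamma}
\begin{aligned}
v_1^2&=u_1y^2, &\qquad v_2^2&=u_2y^2, &\qquad w^2&=u_1u_2y^2,\\
v_1w&=u_1yv_2, & v_2w&=u_2yv_1, & v_1v_2&=yw.
\end{aligned}
\end{equation}
\end{definition}

\begin{theorem}[Shimada]\label{thm:main}
Suppose that $\ev_p^{[3]}$ is surjective for all $p\in X$. Then $\cR$ is a
reduced irreducible divisor of $\cC$, we have $\cE=2\,\cR$, and the dual variety
is a hypersurface. A general point $P=(p,H)$ of $\cR$ has the following
properties.
\begin{itemize}
\item[(I)] The local rings at $P$ of the fibres $\pi_2^{-1}(H)$ and
$\varpi_2^{-1}(H)$ are both isomorphic to $k[[s,t]]/(s^2,t^2)$. Hence $\varpi_2$
has inseparable degree $4$ over its image.
\item[(II)] The formal completion of $\pi_2$ at $P$ factors through the singular
$(m-1)$-dimensional scheme $\Gamma_{m-1}$.
\item[(III)] Let $H\in\Lambda\subset L\subset\PM$ be a general flag of linear
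subspaces with $\dim\Lambda=2$ and $\dim L=3$. Then $S_L:=\pi_2^{-1}(L)$ is a
smooth surface at $P$, and $P$ is an ordinary cusp of the curve
$C_\Lambda:=\pi_2^{-1}(\Lambda)$.
\item[(IV)] Let $z$ be a formal parameter of the normalization of $C_\Lambda$
over $P$. Any two formal parameters of $\Lambda$ at $H$ pull back to
$$
a\,z^4+O(z^6)\quad\text{and}\quad b\,z^4+O(z^6),
$$
where $a,b\in k$ and $(a,b)\ne(0,0)$.
\end{itemize}
\end{theorem}

In~\cite{Shimada} the theorem is stated with $4$-jets in place of $3$-jets, and
without the clause $(a,b)\ne(0,0)$. Both improvements are minor. We also recover
the pointwise criteria for (I)--(IV) given in \cite[\S6]{Shimada}.

\medskip
Shimada's proof has three separate parts. It obtains (I) from a second-order
expansion of the Pfaffian, (II) from the local structure of integrable
subbundles and a Gr\"obner basis, and (III) and (IV) by solving the equations of
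$S_L$ degree by degree. We replace all three by the following observation. At a
point where the Hessian has corank $2$, there are affine coordinates
$y_0,\dots,y_{m-1}$ of $\PM$ such that $\cC$ has parameters
$s,t,y_3,\dots,y_{m-1}$, and such that the function $G:=y_0+sy_1+ty_2$ on $\cC$
satisfies $\partial G/\partial s=y_1$ and $\partial G/\partial t=y_2$. Write
$G=G_0+sG_1+tG_2+stG_3$, where the $G_i$ involve only even powers of $s$ and
$t$. Then $\pi_2$ is given by
$$
y_0=G_0+stG_3,\qquad y_1=G_1+tG_3,\qquad y_2=G_2+sG_3,
$$
and $G_3$ is an equation of $\cR$. Each of (I)--(IV) follows quickly from these
formulas.

\medskip
The function $G$ is the classical generating function of a Legendrian
submanifold \cite[Chapter~20]{AGV}, and the contact identity behind it is the
one used in the theory of biduality~\cite{Kleiman}. Passing to two variables is
the idea of the splitting lemma, for which see \cite{Braune,GP} in
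characteristic $2$; we do not need that lemma. The scheme $\Gamma_{m-1}$, the
three types of singularities in \S\ref{sec:HS}, the coordinates of
\S\ref{sec:disc} and the statements in \S\ref{sec:prelim} are taken
from~\cite{Shimada}. What we add is the expansion of $G$ in the basis
$1,s,t,st$ and the deductions from it. No result of \cite{Shimada3} or
\cite{Shimada} is assumed.

\medskip
The plan is as follows. Sections \ref{sec:prelim}--\ref{sec:Gamma} contain
elementary facts on power series, the types of singularities, and the ring of
$\Gamma_{m-1}$. In \S\ref{sec:disc} we write down the equations of $\cC$. In
\S\ref{sec:main} we prove the normal form and deduce Theorem~\ref{thm:main}. The
last section, which that proof does not use, translates our criteria into the
coefficients of~\cite{Shimada}.

\bigskip
\noindent{\bf Notation and Terminology.}
\begin{itemize}
\item[(1)] Varieties are reduced, irreducible and quasi-projective, and points
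are closed. We write $\hO_{V,P}$ for the completed local ring of $V$ at $P$, and
$\mm_P$ for the maximal ideal, before or after completion.
\item[(2)] The \emph{critical subscheme} of a morphism of smooth varieties is
cut out by the maximal minors of its Jacobian matrix.
\item[(3)] The symbol $h^{[d]}$ stands for the part of degree $d$ of a power
series $h$.
\item[(4)] Numbered references to~\cite{Shimada} follow the arXiv version.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Alternating matrices}\label{subsec:alt}
An alternating $n\times n$ matrix $A$ satisfies $\det A=\Pf(A)^2$. Over $k$ its
rank is even and determines it up to congruence. Thus, if $J$ is an invertible
alternating matrix of size $n-2$, the singular alternating matrices are exactly
the ${}^tTJT$ with $T$ of size $(n-2)\times n$. It follows that the hypersurface
$\Pf=0$ is irreducible.

\subsection{Power series in two variables}
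Let $\mm$ be the maximal ideal of $k[[s,t]]$, and let
$$
\Sigma:=k\,s^2\oplus k\,t^2
$$
be the space of squares of linear forms. We have
\begin{equation}\label{eq:Sigma}
\mm^3=\mm\cdot(s^2,t^2)\qquad\text{and}\qquad (s^2,t^2)=\Sigma\oplus\mm^3 .
\end{equation}

\begin{lemma}\label{lem:ideal}
Let $I$ be generated by elements $h_i$ of $(s^2,t^2)$. Then $I$ has colength at
most $4$ if and only if $I=(s^2,t^2)$, and this holds if and only if the
$h_i^{[2]}$ span $\Sigma$.
\end{lemma}

\begin{proof}
The ideal $(s^2,t^2)$ has colength $4$. Now use \eqref{eq:Sigma} and Nakayama's
lemma.
\end{proof}

An \emph{ordinary cusp} is a curve germ with equation $s^2+t^3=0$ in suitable
formal parameters.

\begin{lemma}\label{lem:cusp}
Let $h\in(s^2,t^2)$, and write $h^{[2]}=\ell^2$. Then $h=0$ is an ordinary cusp
if and only if $\ell$ is non-zero and does not divide $h^{[3]}$.
\end{lemma}

\begin{proof}
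The condition holds for $s^2+t^3$. It is preserved by multiplication by units,
and by changes of parameters because $(\ell+\mm^2)^2\subset\ell^2+\mm^4$.
Conversely, suppose that it holds. We may take $\ell=s$, and then $t^3$ occurs
in $h$. A substitution $t\mapsto t+\kappa s$ with $\kappa\in k$ removes the term
$st^2$. Every monomial of $h$ is now divisible by $s^2$ or $t^3$, so
$h=u\,(s^2+u't^3)$ with units $u$ and $u'$. Finally, $u'$ is a cube.
\end{proof}

\section{Hypersurface singularities of corank $2$}\label{sec:HS}

Let $f\in k[[x_1,\dots,x_n]]$ have no terms of degree $\le1$, and write
$\partial_i:=\partial/\partial x_i$. The Hessian $(\partial_i\partial_lf(0))$ is
alternating, so its corank $c$ is even.

Suppose that $c=2$. We call the parameters \emph{adapted} if the first two rows
and columns of the Hessian vanish. This can be arranged by a linear change. Put
$s:=x_1$ and $t:=x_2$. The linear parts of $\partial_3f,\dots,\partial_nf$ are
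independent linear forms in $x_3,\dots,x_n$. Hence
$$
Z:\quad \partial_3f=\dots=\partial_nf=0
$$
is a smooth formal surface with parameters $s,t$, and $x_i|_Z\in\mm^2$ for
$i\ge3$. The series $g:=f|_Z$ lies in $\mm^2$ and has no term $st$. It therefore
has a unique expansion
$$
g=g_0+s\,g_1+t\,g_2+st\,g_3,\qquad g_i\in k[[s^2,t^2]],\quad g_i(0)=0 .
$$
We put $q_i:=g_i^{[2]}\in\Sigma$.

\begin{definition}\label{def:types}
A singularity $f$ with $c=2$ is
\begin{itemize}
\item \emph{of type $\typeA$} if $q_0,q_1,q_2$ are not all zero,
\item \emph{of type $\typeR$} if $q_0,q_1,q_2,q_3$ span $\Sigma$,
\item \emph{of type $\typeC$} if $q_0,q_1,q_2$ span $\Sigma$.
\end{itemize}
A singularity with $c\ne2$ has none of these types.
\end{definition}

Clearly $\typeC\Rightarrow\typeR\Rightarrow\typeA$. We always read these
conditions in the parameters fixed in \S\ref{sec:main}. The results there show
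that the choice does not matter.

\begin{example}\label{ex:C}
Let $f=s^3+t^3+x_3x_4+\dots+x_{n-1}x_n$ up to terms of degree $\ge4$. Then
$g\equiv s^3+t^3\bmod\mm^4$. So $q_1=s^2$ and $q_2=t^2$, and $f$ is of type
$\typeC$.
\end{example}

\section{The scheme $\Gamma_{m-1}$}\label{sec:Gamma}

Put $B:=R[[s^2,t^2,\zeta]]\subset R[[s,t,\zeta]]$. The substitution
$$
(u_1,u_2,v_1,v_2,w,y)=(s^2,\;t^2,\;s\zeta,\;t\zeta,\;st\zeta,\;\zeta)
$$
satisfies~\eqref{eq:Gamma}, and so defines a morphism
$\gamma:\Spec R[[s,t,\zeta]]\to\Gamma_{m-1}$.

\begin{lemma}\label{lem:Gamma}
The homomorphism $\gamma^*$ maps the ring of $\Gamma_{m-1}$ isomorphically onto
$$
B\oplus s\zeta B\oplus t\zeta B\oplus st\zeta B .
$$
The scheme $\Gamma_{m-1}$ has dimension $m-1$, and its singular locus is
$v_1=v_2=w=y=0$.
\end{lemma}

\begin{proof}
Modulo the maximal ideal of $R[[u_1,u_2,y]]\cong B$, the
equations~\eqref{eq:Gamma} generate $(v_1,v_2,w)^2$. By completeness, the ring
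of $\Gamma_{m-1}$ is generated as a $B$-module by $1,v_1,v_2,w$. Their images
are linearly independent over $B$. This gives the isomorphism and the dimension.
Where $y\ne0$, the morphism $\gamma$ is an isomorphism. The locus $y=0$ is
supported on $v_1=v_2=w=y=0$, and it is singular because all six equations lie
in $(v_1,v_2,w,y)^2$.
\end{proof}

\section{The discriminant variety}\label{sec:disc}

\begin{assumption}
From here on, $X$ is any smooth variety of even dimension $n>0$, $\cL$ is a line
bundle on $X$, and $M\subset H^0(X,\cL)$ is a subspace of dimension $m+1>n+1$
such that $\ev_p^{[1]}$ is surjective for all $p\in X$.
\end{assumption}

This covers the open set called $X^\circ$ in \cite[\S5]{Shimada}. Let $\PM$ be
the space of lines in $M$, and let $\cC\subset X\times\PM$ be the subscheme of
pairs $(p,[f])$ with $\ev_p^{[1]}(f)=0$. It is a $\PP^{m-n-1}$-bundle over $X$,
hence a smooth variety of dimension $m-1$. As before, $\pi_2:\cC\to\PM$ is the
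projection and $\cE$ is its critical subscheme.

Fix $P=(p,[f])\in\cC$, and let $c$ be the corank of the Hessian of $f$ at $p$.
Trivialize $\cL$ near $p$ by an element of $M$. Then $M$ has a basis
$f,1,\phi_1,\dots,\phi_{m-1}$ in which $x_i:=\phi_i$ $(i\le n)$ are local
parameters at $p$, and $\phi_j\in\mm_p^2$ for $j>n$. The expression
$$
\Phi:=f+y_0+y_1\phi_1+\dots+y_{m-1}\phi_{m-1}
$$
defines affine coordinates $y_0,\dots,y_{m-1}$ of $\PM$ centred at $[f]$. Near
$P$, the equations of $\cC$ are $\Phi=\partial_1\Phi=\dots=\partial_n\Phi=0$.
(So $\cC$ is the critical subscheme of the projection from the universal divisor
$\Phi=0$ to $\PM$.) Explicitly,
\begin{equation}\label{eq:C}
y_0=f+\sum_{j\ge1}y_j\phi_j,\qquad
y_i=\partial_if+\sum_{j>n}y_j\,\partial_i\phi_j\quad(1\le i\le n).
\end{equation}
Thus $x_1,\dots,x_n,y_{n+1},\dots,y_{m-1}$ are local parameters of $\cC$ at $P$.
Differentiating the equations along $\cC$, we get
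\begin{align}
dy_0&=\sum_{j\ge1}\phi_j\,dy_j,\label{eq:contact}\\
dy_i&=\sum_{l=1}^n\partial_i\partial_l\Phi\;dx_l+\sum_{j>n}\partial_i\phi_j\;dy_j
\qquad(1\le i\le n).\label{eq:hess}
\end{align}
At the point $P$ these identities become
\begin{equation}\label{eq:atP}
dy_0=0,\qquad dy_i=\sum_{l=1}^n\partial_i\partial_lf(p)\,dx_l\quad(1\le i\le n).
\end{equation}
Let $\rho$ be the restriction to $\cC$ of $\Pf(\partial_i\partial_l\Phi)$.

\begin{proposition}\label{prop:E}
{\rm (1)} The Jacobian determinant of $y_1,\dots,y_{m-1}$ in the parameters
above is $\rho^2$, and $\rho^2=0$ defines $\cE$ near $P$.

{\rm (2)} The kernel of $d_P\pi_2$ has dimension $c$.

{\rm (3)} If $c\ge4$, then $\rho\in\mm_P^2$.
\end{proposition}

\begin{proof}
The determinant is given by~\eqref{eq:hess}. By~\eqref{eq:contact}, it divides
the other maximal minors of $d\pi_2$. Assertion (2) follows from~\eqref{eq:atP}.
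For (3), constant row operations put $c$ rows of $(\partial_i\partial_l\Phi)$
into $\mm_P$, so $\rho^2$ has order at least $4$.
\end{proof}

By (1) and unique factorization, the local equations $\rho=0$ agree on overlaps.
They define the subscheme $\cR\subset\cC$, which consists of the points with
$c\ge2$. If $\cR\ne\cC$, then $\cE=2\,\cR$. We write $\varpi_2:=\pi_2|_{\cR}$,
and denote by $\Rsm$ the set of points at which $\cR$ is smooth of dimension
$m-2$.

\section{Main results}\label{sec:main}

Let $P=(p,[f])$ be a point of $\cR$. By the type of $P$ we mean the type of $f$
at $p$.

\subsection{The normal form}
Whenever $c=2$, we make $x_1=s,\ x_2=t,\ x_3,\dots,x_n$ adapted by a linear
change of $\phi_1,\dots,\phi_n$, and use the notation of \S\ref{sec:HS}. Put
$\eta:=(y_3,\dots,y_{m-1})$. By~\eqref{eq:atP}, the differentials
$dy_3,\dots,dy_n$ at $P$ span the same space as $dx_3,\dots,dx_n$, while
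$dy_0,dy_1,dy_2$ vanish at $P$. Therefore
\begin{equation}\label{eq:param}
\hO_{\cC,P}=k[[s,t,\eta]]\qquad\text{and}\qquad y_0,y_1,y_2\in\mm_P^2 .
\end{equation}
Let $\nn$ be the maximal ideal of the subring $k[[s^2,t^2,\eta]]$. For $j\ge3$,
let $\varepsilon_j$ be the coefficient of $st$ in $\phi_j|_Z$, and put
$\lambda:=\sum_{j\ge3}\varepsilon_jy_j$.

\begin{theorem}\label{thm:normal}
Suppose that $c=2$. There are $G_0,G_1,G_2,G_3\in\nn$ such that
\begin{equation}\label{eq:normal}
y_0=G_0+st\,G_3,\qquad y_1=G_1+t\,G_3,\qquad y_2=G_2+s\,G_3
\end{equation}
in $\hO_{\cC,P}$, and such that $G_3=0$ defines $\cR$ at $P$. Moreover
\begin{equation}\label{eq:lead}
G_i\equiv q_i\quad(i=0,1,2),\qquad G_3\equiv q_3+\lambda\qquad\bmod\nn^2 .
\end{equation}
\end{theorem}

\begin{proof}
Put $G:=y_0+sy_1+ty_2\in\hO_{\cC,P}$. By~\eqref{eq:contact},
\begin{equation}\label{eq:dG}
dG=y_1\,ds+y_2\,dt+\sum_{j\ge3}\phi_j\,dy_j .
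\end{equation}
Write $G=G_0+sG_1+tG_2+stG_3$ with $G_i\in k[[s^2,t^2,\eta]]$. The $G_i$ are
killed by $\partial/\partial s$ and $\partial/\partial t$. Hence
$$
y_1=\frac{\partial G}{\partial s}=G_1+tG_3,\qquad
y_2=\frac{\partial G}{\partial t}=G_2+sG_3,
$$
and $y_0=G+sy_1+ty_2=G_0+stG_3$. This proves~\eqref{eq:normal}. In the
parameters $s,t,\eta$, the Jacobian determinant of $y_1,\dots,y_{m-1}$ is
therefore $G_3^2$. By Proposition~\ref{prop:E}(1), $\rho^2$ and $G_3^2$ differ
by a unit, and so do $\rho$ and $G_3$.

By~\eqref{eq:C}, the formal surface $\eta=0$ of $\cC$ projects into $Z$. The
projection is an isomorphism, since both surfaces have parameters $s,t$.
Again by~\eqref{eq:C}, we have $G=f+\sum_{j\ge3}y_j\phi_j$. Thus $G|_{\eta=0}=g$
and $G_i|_{\eta=0}=g_i$. It remains to find the terms of $G_i$ that are linear
in $\eta$. For $j\ge3$ we have $\partial G/\partial y_j=\phi_j$
by~\eqref{eq:dG}. So the coefficients of $y_j$ in $G_0,G_1,G_2,G_3$ are the
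coefficients of $1,s,t,st$ in $\phi_j|_Z$. As $\phi_j|_Z\in\mm^2$, these are
$0,0,0,\varepsilon_j$.
\end{proof}

\begin{corollary}\label{cor:fibre}
Let $F$ be the local ring at $P$ of $\pi_2^{-1}([f])$ {\rm(}respectively, of
$\varpi_2^{-1}([f])${\rm)}. The following are equivalent:
\begin{itemize}
\item[(i)] $\dim_kF\le4$,
\item[(ii)] $F\cong k[[s,t]]/(s^2,t^2)$,
\item[(iii)] $P$ is of type $\typeC$ {\rm(}respectively, of type $\typeR${\rm)}.
\end{itemize}
\end{corollary}

\begin{proof}
If $c\ge4$, both fibres have a tangent space of dimension $c$ by
Proposition~\ref{prop:E}, and all three conditions fail. If $c=2$, the
completion of $F$ is the quotient of $k[[s,t]]$ by the values at $\eta=0$ of
$y_0,y_1,y_2$ (respectively, of $y_0,y_1,y_2,G_3$). By Theorem~\ref{thm:normal},
these are congruent modulo $\mm^3$ to $q_0,q_1,q_2$ (respectively,
$q_0,q_1,q_2,q_3$). Apply Lemma~\ref{lem:ideal}.
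\end{proof}

\begin{corollary}\label{cor:factor}
{\rm (1)} We have $P\in\Rsm$ if and only if $c=2$ and $\lambda\ne0$.

{\rm (2)} If $P\in\Rsm$, there is an isomorphism
$\hO_{\cC,P}\cong R[[s,t,\zeta]]$ under which $\cR$ is $\zeta=0$ and the
completion of $\pi_2$ factors through
$\gamma:\Spec R[[s,t,\zeta]]\to\Gamma_{m-1}$.

{\rm (3)} On $\Rsm$, the kernel $\cK$ of $d\varpi_2$ is a subbundle of rank $2$
of the tangent bundle.
\end{corollary}

\begin{proof}
(1) If $c\ge4$, use Proposition~\ref{prop:E}(3). If $c=2$, the linear part of
$G_3$ is $\lambda$.

(2) Choose $l$ with $\varepsilon_l\ne0$. Replace the parameter $y_l$ by
$\zeta:=G_3$, and rename the other components of $\eta$ as
$\tau_1,\dots,\tau_{m-4}$. Then $k[[s,t,\eta]]=R[[s,t,\zeta]]$ and
$k[[s^2,t^2,\eta]]=B$. By~\eqref{eq:normal}, all of $y_0,\dots,y_{m-1}$ lie in
$B+s\zeta B+t\zeta B+st\zeta B$, which is the ring of $\Gamma_{m-1}$ by
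Lemma~\ref{lem:Gamma}.

(3) At each $P\in\Rsm$, the kernel of $d_P\pi_2$ is spanned by
$\partial/\partial s$ and $\partial/\partial t$. Both kill $G_3$, so both are
tangent to $\cR$. Thus $d\varpi_2$ has constant corank $2$ on $\Rsm$.
\end{proof}

\begin{remark}\label{rem:quot}
Suppose that a subbundle of rank $r$ of the tangent bundle of a smooth variety
$V$ is closed under brackets and squares. By \cite[Th\'eor\`eme~2]{Seshadri},
the functions that it kills form the structure sheaf of a smooth variety, over
which $V$ is finite of degree $2^r$. This applies to $\cK$, which kills every
function pulled back from $\PM$. So $\varpi_2|_{\Rsm}$ factors through a
quotient of degree $4$, as in \cite[Corollary~6.6]{Shimada}. We do not use this.
\end{remark}

\subsection{Plane sections}
Let $[f]\in\Lambda\subset L\subset\PM$ be a general flag of linear subspaces
with $\dim\Lambda=2$ and $\dim L=3$. Put $S_L:=\pi_2^{-1}(L)$ and
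$C_\Lambda:=\pi_2^{-1}(\Lambda)$.

\begin{proposition}\label{prop:cut}
{\rm (1)} The scheme $S_L$ is a smooth surface at $P$ if and only if $c=2$.

{\rm (2)} If $c=2$, the equation of $C_\Lambda$ on $S_L$ lies in $(s^2,t^2)$. It
has order exactly $2$ if and only if $P$ is of type $\typeA$.

{\rm (3)} If $P\in\Rsm$, then $P$ is an ordinary cusp of $C_\Lambda$ if and only
if $P$ is of type $\typeR$.
\end{proposition}

\begin{proof}
The tangent space of $S_L$ at $P$ contains $\Ker d_P\pi_2$, so $S_L$ is not a
smooth surface when $c\ge4$. Let $c=2$. A general flag is given by
$$
L:\ y_j=\ell_j(y_0,y_1,y_2)\quad(j\ge3),\qquad
\Lambda:\ a_0y_0+a_1y_1+a_2y_2=0\ \text{ in $L$},
$$
with general linear forms $\ell_j$ and general constants $a_i$.
By~\eqref{eq:param}, the equations of $S_L$ have linear parts
$y_3,\dots,y_{m-1}$. Hence $\hO_{S_L,P}=k[[s,t]]$, which proves (1).

Restrict all functions to $S_L$. Every $y_j$ then lies in $\mm^2$, so $\nn$ maps
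into $\mm^2$ and $\nn^2$ maps into $\mm^4$. Theorem~\ref{thm:normal} gives
\begin{equation}\label{eq:onS}
y_0\equiv q_0,\qquad y_1\equiv q_1+tG_3,\qquad y_2\equiv q_2+sG_3
\qquad\bmod\mm^4,
\end{equation}
with $G_3\in\mm^2$. On $L$ we have $\lambda=b_0y_0+b_1y_1+b_2y_2$ for some
$b_i\in k$. Put
$$
q:=a_0q_0+a_1q_1+a_2q_2,\qquad q':=q_3+b_0q_0+b_1q_1+b_2q_2 .
$$
By \eqref{eq:lead} and~\eqref{eq:onS}, $G_3\equiv q'\bmod\mm^3$. So the equation
of $C_\Lambda$ is
$$
a_0y_0+a_1y_1+a_2y_2\equiv q+(a_1t+a_2s)\,q'\quad\bmod\mm^4 .
$$
This proves (2).

Both $q$ and $q'$ are squares of linear forms. By Lemma~\ref{lem:cusp}, $P$ is
an ordinary cusp if and only if
$$
q\wedge q'\ne0\qquad\text{and}\qquad q\wedge(a_1t+a_2s)^2\ne0
\qquad\text{in }\textstyle\bigwedge^2\Sigma .
$$
If $P\in\Rsm$, then $\lambda\ne0$, and so the $a_i$ and $b_j$ are six general
constants. The polynomial
$$
q\wedge q'=\sum_{i\le2}a_i\,q_i\wedge q_3+\sum_{i,j\le2}a_ib_j\,q_i\wedge q_j
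$$
is non-zero exactly when $P$ is of type $\typeR$. In that case $q=As^2+A't^2$,
where $A$ and $A'$ are linear forms in $a_0,a_1,a_2$, not both zero. The second
condition reads $Aa_1^2+A'a_2^2\ne0$. It holds, because the two summands have no
monomial in common.
\end{proof}

\begin{proposition}\label{prop:branch}
Suppose that $c=2$, and that $C_\Lambda$ is a reduced unibranched curve at $P$,
with normalization $\Spec k[[z]]$. Then the maximal ideal of
$\hO_{\Lambda,[f]}$ maps into $k\,z^4+z^6k[[z]]$. If $P$ is of type $\typeC$,
its image generates the ideal $(z^4)$.
\end{proposition}

\begin{proof}
The curve is singular at $P$ by Proposition~\ref{prop:cut}(2), so $s$ and $t$
have order at least $2$ in $z$. Hence $\Sigma$ and $\mm^3$ both map into
$k\,z^4+z^6k[[z]]$. By~\eqref{eq:onS}, the ideal $(y_0,y_1,y_2)$ of
$\hO_{S_L,P}$ lies in $(s^2,t^2)=\Sigma\oplus\mm^3$. This proves the first
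assertion. If $P$ is of type $\typeC$, then $(y_0,y_1,y_2)=(s^2,t^2)$ by
Lemma~\ref{lem:ideal}. In that case the curve has multiplicity $2$, so $s$ or
$t$ has order exactly $2$ in $z$.
\end{proof}

\subsection{Linear systems with enough jets}

\begin{proposition}\label{prop:jets}
{\rm (1)} If every $\ev_p^{[2]}$ is surjective, then $\cR$ is a reduced
irreducible divisor, and $\Rsm$ is its dense open subset $c=2$.

{\rm (2)} If every $\ev_p^{[3]}$ is surjective, then the points of type $\typeC$
form a dense open subset of $\cR$.
\end{proposition}

\begin{proof}
(1) The Hessian maps $\Ker\ev_p^{[1]}$ linearly onto the space of alternating
matrices. This map has a non-zero kernel, since squares have zero Hessian. By
\S\ref{subsec:alt}, each fibre of $\cR\to X$ is irreducible of dimension
$m-n-2$. Each component of $\cR$ has dimension at least $m-2$. It must therefore
dominate $X$ and contain every fibre that it meets. So there is only one
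component, and its dimension is $m-2$.

The open subset $c=2$ is non-empty. At any of its points, some element of $M$ is
congruent to $st$ modulo $\mm_p^3$. This element is a linear combination of
$f,\phi_{n+1},\dots,\phi_{m-1}$, and $g=f|_Z$ has no term $st$. Hence some
$\varepsilon_j$ is non-zero, and the point is in $\Rsm$ by
Corollary~\ref{cor:factor}(1). A generically reduced divisor of a smooth variety
is reduced.

(2) Points of type $\typeC$ exist by Example~\ref{ex:C}. Let $F$ be the local
ring at $P$ of the fibre of $\pi_2$. By Corollary~\ref{cor:fibre} and Nakayama's
lemma, $P$ is of type $\typeC$ if and only if $\dim_kF/\mm_F^5\le4$. Now
$F/\mm_F^5$ is the fibre at $P$ of the coherent sheaf
$\cO_{\cC\times_{\PM}\cC}/\cI^5$ on $\cC$, where $\cI$ is the ideal of the
diagonal. So the condition is open.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions \ref{prop:E} and~\ref{prop:jets}, $\cR$ is a reduced irreducible
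divisor and $\cE=2\,\cR$. In particular $\pi_2$ is generically unramified, and
its image is a hypersurface. A general $P\in\cR$ lies in $\Rsm$ and is of type
$\typeC$, hence also of type $\typeR$. Corollary~\ref{cor:fibre} gives the
isomorphisms in (I). It follows that $\varpi_2$ is generically finite. Over a
dense open subset of its image it is a flat purely inseparable cover followed by
an \'etale cover, so its inseparable degree is the length $4$ of the fibre at
$P$. Finally, (II) is Corollary~\ref{cor:factor}(2), (III) is
Proposition~\ref{prop:cut}, and (IV) is Proposition~\ref{prop:branch}.
\end{proof}

\begin{remark}
Surjectivity on $2$-jets is not enough for Theorem~\ref{thm:main}. For the
system of all quadrics in $\PP^n$, one finds $g=q_0$ in affine coordinates, and
no point is of type $\typeR$.
\end{remark}

\section{The criteria in terms of coefficients}\label{sec:coeff}

We check that Definition~\ref{def:types} and the condition $\lambda\ne0$ agree
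with the criteria of~\cite{Shimada}. The parameters called
$x_1,\dots,x_{n-2},\xi_1,\xi_2$ there are our $x_3,\dots,x_n,s,t$, normalized so
that the Hessian pairs $x_3$ with $x_4$, $x_5$ with $x_6$, and so on. Let $i'$
be the partner of $i$. Give $s,t$ weight $1$ and the other $x_i$ weight $2$.
Modulo terms of weight $\ge5$, and with the letters of
\cite[Table~3.1]{Shimada},
$$
f\equiv f(s,t,0)+\sum_{3\le i<i'}x_ix_{i'}+\sum_{i\ge3}(a_ix_i^2+x_i\theta_i),
\qquad \theta_i=b_is^2+c_it^2+d_ist,
$$
where
$$
f(s,t,0)\equiv\alpha_1s^2+\alpha_2t^2+\beta_1s^3+\beta_2s^2t+\gamma_1st^2
+\gamma_2t^3+\sum_{i+j=4}f_{ij}s^it^j .
$$
The equations of $Z$ give $x_i|_Z\equiv\theta_{i'}\bmod\mm^3$. Since
$\sum_{i\ge3}\theta_{i'}\theta_i=0$, we obtain
$$
g\equiv f(s,t,0)+\sum_{3\le i<i'}\theta_i\theta_{i'}
+\sum_{i\ge3}a_i\theta_{i'}^2\quad\bmod\mm^5 .
$$
The coefficients of $s^2$ and $t^2$ in $q_0,q_1,q_2,q_3$ are therefore the
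columns of
$$
\begin{bmatrix}
\alpha_1&\beta_1&\beta_2&f_{31}+\sum_{i\ge3} d_ib_{i'}\\[2pt]
\alpha_2&\gamma_1&\gamma_2&f_{13}+\sum_{i\ge3} d_ic_{i'}
\end{bmatrix}.
$$
This is the matrix of \cite[Proposition-Definition~3.7]{Shimada}, so the three
types are the same as there. Moreover $\varepsilon_j=d_{j'}$ for $3\le j\le n$,
and for $j>n$ the number $\varepsilon_j$ is the coefficient of $st$ in $\phi_j$,
called $e_j$ in~\cite{Shimada}. Thus Corollary~\ref{cor:factor} gives
\cite[Theorem~6.4 and Corollary~6.7]{Shimada}, Propositions \ref{prop:cut}
and~\ref{prop:branch} give \cite[Propositions~6.8--6.10]{Shimada}, and
Proposition~\ref{prop:jets} gives \cite[Proposition~6.12]{Shimada}.

\end{document}
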